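\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title[Scattering without weights]{Large data scattering without weights for the mass-subcritical inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the equation $i\partial_tu+\Delta u=K(x)|u|^\alpha u$ on $\R^N$, with $K$ of size $|x|^{-b}$, $0<b<2$, below the mass-critical power $(4-2b)/N$. The data belong to $H^1$ and are subject to no condition of size, decay or symmetry. In the defocusing case we prove two results. If $N\geq2$ and $\alpha>(4-4b)/N$, every solution scatters in $\dot H^1$. If $N\geq4$ and $\alpha>(6-4b)/N$, then for every $u_0\in H^1$ the solution with initial value $e^{i\xi\cdot x}u_0$ scatters in $H^1$ for all $\xi$ outside a set of Hausdorff dimension less than four. Both results reach arbitrarily small powers when $b\geq3/2$. The proofs rest on a localization theorem for the energy, valid for complex $K$, and on a truncated pseudo-conformal law.
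\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the scattering problem for
\begin{equation}\label{INLS}
i\partial_tu+\Delta u=K(x)|u|^\alpha u,\qquad u(0)=u_0\in H^1(\R^N).
\end{equation}
Here $N\geq2$, $\alpha>0$ and $K\in C^1(\R^N\setminus\{0\})$. The model coefficient is $K(x)=\mu|x|^{-b}$ with $0<b<2$, and the equation is then defocusing if $\mu>0$. A global solution \emph{scatters in $H^1$} if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.

For the defocusing model, and under various restrictions on $N$ and $b$, all $H^1$ solutions scatter when $\frac{4-2b}N<\alpha<\frac{4-2b}{N-2}$ \cite{Dinh2}. The mass-critical power $\alpha=\frac{4-2b}N$ is treated in \cite{LMZ}. Aloui and Tayachi \cite{AT} went below this power, down to the positive root $\alpha_0(b)$ of $N\alpha^2+(N-2+2b)\alpha-4+2b$. For $N\geq4$ they obtained scattering in two situations. In the first, a space-time norm of $e^{it\Delta}u_0$ is small. This covers localized data multiplied by a rapidly oscillating quadratic phase, as in \cite{CW}. In the second, the equation is defocusing and $|x|u_0\in L^2$. See also \cite{AIMMU,Dinh} for weighted data.

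For constant $K$ the picture is similar. Large solutions are known to scatter below the power $4/N$ when $|x|u_0\in L^2$ \cite{TY,CW,BGTV,BFGO}. Shen and Wu \cite{SW} lowered the order of the weight. They also removed it almost surely, after a randomization of the data by infinitely many independent variables.

The natural question is whether smallness and weights are needed at all. Our aim is to give results below the mass-critical power which apply to \emph{every} $u_0\in H^1$. To our knowledge none was available for \eqref{INLS}.

Throughout, $0<b<2$, and for $x\neq0$ we assume
$$(K_1)\quad |K(x)|\lesssim|x|^{-b},\qquad\qquad (K_2)\quad|\nabla K(x)|\lesssim|x|^{-b-1}.$$
The defocusing case is expressed by one of the conditions
$$(K_3)\quad K\geq0,\quad x\cdot\nabla K\leq0,\qquad\qquad (K_4)\quad K\gtrsim|x|^{-b},\quad x\cdot\nabla K\leq-bK.$$
The second implies the first, and both hold for the model with $\mu>0$. Under $(K_3)$ and for the powers considered below, the solutions are global and conserve the mass and the energy
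$$E(u)=\frac12\int|\nabla u|^2+\frac1{\alpha+2}\int K|u|^{\alpha+2}.$$

The first result says that all the energy is radiated.

\begin{theorem}[Scattering in the energy norm]\label{energy}
Let $N\geq2$ and
\begin{equation}\label{range1}
\max\Big(0,\frac{4-4b}N\Big)<\alpha<\frac{4-2b}{(N-2)_+}.
\end{equation}
Let $K$ satisfy $(K_1)$, $(K_2)$ and $(K_3)$. For every $u_0\in H^1$ there exists $u_+\in H^1$ such that $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$ and
$$\lim_{t\to\infty}\|\nabla(u(t)-e^{it\Delta}u_+)\|_2=0,\qquad E(u_0)=\tfrac12\|\nabla u_+\|_2^2.$$
Moreover, $u$ scatters in $H^1$ if and only if $\|u_+\|_2=\|u_0\|_2$.
\end{theorem}

Thus the only possible obstruction to scattering is mass drifting to zero frequency. The second result shows that almost any linear oscillation of the data removes it.

\begin{theorem}[Scattering for almost every oscillation]\label{boost}
Let $N\geq4$, $1<b<2$ and
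\begin{equation}\label{range2}
\max\Big(0,\frac{6-4b}N\Big)<\alpha<\frac{4-2b}N.
\end{equation}
Let $K$ satisfy $(K_1)$, $(K_2)$ and $(K_4)$. For every $u_0\in H^1$ there is a set $\mathcal N\subset\R^N$ with
$$\dim_H\mathcal N\leq\frac{2b}{1-\alpha}<4$$
such that, for $\xi\notin\mathcal N$, the solution with initial value $e^{i\xi\cdot x}u_0$ scatters in $H^1$. In particular this holds for almost every $\xi\in\R^N$.
\end{theorem}

\begin{remark}{\rm
\begin{itemize}
\item[1)] Theorem \ref{energy} contains mass-subcritical powers for every $b>0$, and all of them if $b\geq1$. Theorem \ref{boost} contains all of them if $b\geq3/2$. So both go below $\alpha_0(b)$. The same statements hold as $t\to-\infty$, by time reversal.
\item[2)] The oscillating data of \cite[Corollary 3.2]{AT} need a localized or regular profile and a large phase, although $K$ may be complex there. In Theorem \ref{boost} the profile is arbitrary and $\xi$ may be arbitrarily small. The bound on $\dim_H\mathcal N$ does not depend on $N$.
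\item[3)] We do not prove asymptotic completeness in $H^1$. Theorem \ref{boost} does not say whether the given value $\xi=0$ belongs to $\mathcal N$, and we leave open whether $\|u_+\|_2<\|u_0\|_2$ can occur.
\item[4)] A packet of unit mass and width $t^{1/2}$, at distance $t$ from the origin, acquires in time $t$ a nonlinear phase of order $t^{1-b-N\alpha/4}$. This explains the exponent $(4-4b)/N$. We do not prove that the lower bounds in \eqref{range1} and \eqref{range2} are optimal.
\end{itemize}}
\end{remark}

Theorem \ref{energy} is deduced from a statement which involves no sign condition. It applies, for instance, to all solutions of the focusing model with $\max(0,\frac{4-4b}N)<\alpha<\frac{4-2b}N$, since these are bounded in $H^1$.

\begin{theorem}[Localization of the energy]\label{local}
Let $N\geq2$, assume \eqref{range1}, and let $K$ be complex valued and satisfy $(K_1)$ and $(K_2)$. Let $u\in C([0,\infty),H^1)$ be a solution of \eqref{INLS} which is bounded in $H^1$. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+$ in $H^1$, and there are $C,\gamma>0$ such that
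$$\limsup_{t\to\infty}\|\nabla(u(t)-e^{it\Delta}u_+)\|_{L^2(|x|\geq R)}\leq CR^{-\gamma/3},\qquad R\geq1.$$
If $\alpha<4/N$, one may take $\gamma=b+\frac{N\alpha}4-1$.
\end{theorem}

Theorem \ref{boost} comes from a criterion on the free evolution. In contrast with \cite[Theorem 1]{AT}, the quantity involved only has to be finite.

\begin{theorem}[Large data scattering criterion]\label{criterion}
Let $N\geq4$, $1\leq b<2$, $0<\alpha<\frac{4-2b}N$ and $\ell=\frac2{1-\alpha}$. Let $K$ satisfy $(K_1)$, $(K_2)$ and $(K_4)$. For $u_0\in H^1$ put $v(t)=e^{it\Delta}u_0$ and
$$Y(t)=\big\||x|^{1-b}v(t)\big\|_\ell+t\big\||x|^{-b}v(t)\big\|_\ell+t\big\||x|^{-b}\nabla v(t)\big\|_\ell.$$
If $\int_1^\infty t^\varepsilon Y(t)^2dt<\infty$ for some $\varepsilon>0$, then $u$ scatters in $H^1$.
\end{theorem}

It also yields a translation invariant class of large scattering data, for a range of powers which contains $\alpha_0(b)<\alpha<\frac{4-2b}N$.

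\begin{corollary}[Scattering for data in $W^{1,q}$]\label{Lq}
Let $N,b,\alpha,K$ be as in Theorem \ref{criterion}, with $\alpha>\frac{3-2b}N$, and let $q=\frac{2N}{N+2b+N\alpha}$. Every solution with $u_0\in H^1\cap W^{1,q}$ scatters in $H^1$.
\end{corollary}

We now indicate the origin of the methods. A decomposition into a free wave and a part with localized energy was obtained by Tao \cite{Tao} for radial solutions of the three dimensional cubic equation. Related one dimensional results are due to Soffer and Stewart \cite{SS,SS2}. Like them, we separate incoming and outgoing waves, following Enss \cite{Enss}. That the decay of $K$ can replace radial symmetry is known from the intercritical theory \cite{MMZ,Murphy}. To reach every $b>0$ we add an exterior Strichartz estimate for finite differences of the solution. The use of the conservation of energy to strengthen the convergence is close to \cite{BGTV}.

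In Theorem \ref{criterion} we estimate the pseudo-conformal energy of $u-e^{it\Delta}u_0$, as Shen and Wu do in \cite{SW}. The new point is to include in this energy only the part of the potential $K|u|^\alpha$ which exceeds $t^{-1-\varepsilon}$. The truncation preserves the pseudo-conformal monotonicity, and the remaining part is integrable in time. The average over $\xi$ is modeled on the potential theoretic proof of the projection theorems \cite{Mattila}.

Section 2 collects the tools. Theorems \ref{local} and \ref{energy} are proved in Sections 3 and 4, and Theorem \ref{criterion} in Section 5. Section 6 contains the proofs of Theorem \ref{boost} and Corollary \ref{Lq}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $(f,g)=\int f\bar g$, $D=-i\nabla$, and $B_R$ for the ball of radius $R$ centered at $0$. Implicit constants may depend on $N,b,\alpha,K$ and on $\sup_t\|u(t)\|_{H^1}$. We put $F=K|u|^\alpha u$.

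\section{Preliminaries}
We use H\"older's inequality in the Lorentz spaces $L^{p,q}$ and the fact that $|x|^{-\beta}\in L^{N/\beta,\infty}$. We also use the embedding $H^1\subset L^{p,2}$ for $2\leq p<2N/(N-2)_+$, and the Sobolev and Hardy inequalities
\begin{equation}\label{sob}
\|f\|_{L^{\frac{Np}{N-p},2}}+\big\|f/|x|\big\|_{L^{p,2}}\lesssim\|\nabla f\|_{L^{p,2}},\qquad1<p<N.
\end{equation}
For energy-subcritical $\alpha$ this gives $\int|x|^{-b}|f|^{\alpha+2}\lesssim\|f\|_{H^1}^{\alpha+2}$. Hence, for a solution bounded in $H^1$,
\begin{equation}\label{L1}
\|F(t)\|_{L^1(B_\rho)}\lesssim\rho^N,\qquad\rho\geq1.
\end{equation}
For $1<p<\infty$ the maximal operator $\mathcal M$ is bounded on $L^{p,q}$. It is also bounded on $L^p(|x|^{-b}dx)$, because $|x|^{-b}$ is an $A_1$ weight \cite{Grafakos}.

The free group satisfies
\begin{gather}
\|e^{it\Delta}f\|_{L^{p,q}}\lesssim|t|^{-N(\frac12-\frac1p)}\|f\|_{L^{p',q}},\qquad2<p<\infty,\label{disp}\\
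\lim_{t\to\infty}\big\|e^{it\Delta}f-(2it)^{-N/2}e^{i|x|^2/4t}\hat f(x/2t)\big\|_2=0,\qquad f\in L^2.\label{asym}
\end{gather}
A pair $(a,p)$ is admissible if $\frac2a+\frac Np=\frac N2$, $2\leq a\leq\infty$ and $p<\infty$.

\begin{proposition}[{\cite[Theorem 10.1]{KT}}]\label{strichartz}
Let $(a_1,p_1)$ and $(a_2,p_2)$ be admissible. If $(i\partial_t+\Delta)g=G$ on an interval $I\ni t_0$, then
$$\|g\|_{L^{a_1}(I,L^{p_1,2})}\lesssim\|g(t_0)\|_2+\|G\|_{L^{a_2'}(I,L^{p_2',2})}.$$
The same estimate holds with Lebesgue norms.
\end{proposition}

\begin{proposition}[The Cauchy problem]\label{cauchy}
Let $0<\alpha<\frac{4-2b}{(N-2)_+}$, and let $K\geq0$ satisfy $(K_1)$ and $(K_2)$. For $u_0\in H^1$, problem \eqref{INLS} has a solution $u\in C(\R,H^1)\cap C^1(\R,H^{-1})$. It is unique in $L^\infty_{loc}(\R,H^1)$ and conserves the mass and the energy. If $N\geq4$, then $u,\nabla u\in L^a_{loc}(\R,L^{p,2})$ for every admissible pair $(a,p)$.
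\end{proposition}
\noindent See \cite{GS} and \cite[Chapters 3 and 4]{Cazenave}, and \cite{AT1} for the last assertion.

The next lemma expresses that outgoing waves do not come back. For $\frac12\leq|\omega|\leq2$ and $R\geq1$ put
$$E^\pm=E^\pm(\omega,R)=\{y\in\R^N:\ |y|\geq R,\ \pm y\cdot\omega\geq0\}.$$

\begin{lemma}\label{prop}
Let $m\in C_c^\infty(\{|\zeta-\omega|<\frac1{100}\})$, $\lambda>0$ and $M>N$. If $f\in L^2$ is supported in $E^\pm$, $\pm s\geq0$ and $|x|\leq\frac12(R+\lambda|s|)$, then
$$|e^{is\Delta}m(D/\lambda)f(x)|\leq C_{m,M}\,\lambda^{N-M}(R+\lambda|s|)^{\frac N2-M}\|f\|_2.$$
\end{lemma}
\begin{proof}
The kernel of the operator is
$$(2\pi)^{-N}\lambda^N\int e^{i(\lambda(x-y)\cdot\zeta-s\lambda^2|\zeta|^2)}m(\zeta)\,d\zeta.$$
For $y\in E^\pm$ we have $|y+2s\lambda\omega|^2\geq|y|^2+s^2\lambda^2\geq\frac12(|y|+\lambda|s|)^2$. Hence $|x-y-2s\lambda\omega|\geq\frac15(|y|+\lambda|s|)$. On the support of $m$ the gradient of the phase is therefore at least $\frac\lambda6(|y|+\lambda|s|)$, while its second derivatives are at most $2\lambda^2|s|$. Integration by parts bounds the kernel by $C\lambda^{N-M}(|y|+\lambda|s|)^{-M}$. We conclude by the Cauchy--Schwarz inequality.
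\end{proof}

\section{Localization of the energy}
In this section $u$ is as in Theorem \ref{local}. We fix $q>N/2$ such that
$$H^1\subset L^{\alpha q},\qquad\theta:=1-\frac N{2q}<b.$$
If $\alpha<4/N$ we take $q=2/\alpha$, and then $\theta=1-N\alpha/4<b$ by \eqref{range1}. If $\alpha\geq4/N$, any $q$ slightly larger than $N/2$ will do. We set $\gamma=b-\theta\in(0,2)$.

The pair $(a,p)=(\frac{4q}N,\frac{2q}{q-1})$ is admissible, and $H^1\subset L^p$. Write $S(I)=L^a(I,L^p)$ and $S'(I)=L^{a'}(I,L^{p'})$. By H\"older's inequality,
\begin{equation}\label{holder}
\big\||u|^\alpha g\big\|_{S'(I)}\lesssim|I|^\theta\|g\|_{S(I)},
\end{equation}
and the same holds for the translates of $u$. Let $\delta_hf=f(\cdot+h)-f$.

\begin{lemma}[Exterior estimates]\label{ext}
There is $c_0>0$ with the following property. Let $\rho\geq1$, and let $I\subset[0,\infty)$ be an interval with $\rho^{-b}|I|^\theta\leq c_0$.
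\begin{itemize}
\item[(i)] We have $\|\one_{|x|\geq\rho}F\|_{S'(I)}\lesssim\rho^{-b}|I|^\theta(1+|I|/\rho)$.
\item[(ii)] If $|h|\leq\rho/8$ and $|I|\leq4\rho|h|$, then $\|\one_{|x|\geq\rho}\,\delta_hF\|_{S'(I)}\lesssim\rho^{-b}|I|^\theta|h|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\chi_0$ be smooth, with $0\leq\chi_0\leq1$, equal to $0$ on $B_{1/4}$ and to $1$ outside $B_{1/2}$. For $\chi=\chi_0(\cdot/\rho)$,
$$(i\partial_t+\Delta)(\chi u)=\chi F+2\nabla\chi\cdot\nabla u+u\Delta\chi.$$
The last two terms have norm $O(|I|/\rho)$ in $L^1(I,L^2)$. Proposition \ref{strichartz}, $(K_1)$ and \eqref{holder} give
$$\|\chi u\|_{S(I)}\lesssim1+|I|/\rho+\rho^{-b}|I|^\theta\|\chi u\|_{S(I)}.$$
The left side is finite, so for $c_0$ small
\begin{equation}\label{extu}
\|\one_{|x|\geq\rho/2}\,u\|_{S(I)}\lesssim1+|I|/\rho.
\end{equation}
Together with \eqref{holder} this proves (i).

(ii) Now let $\chi=\chi_0(\cdot/2\rho)$. For $|x|\geq\rho/2$, conditions $(K_1)$ and $(K_2)$ give
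$$|\delta_hF|\lesssim\rho^{-b}\big(|u|^\alpha+|u(\cdot+h)|^\alpha\big)|\delta_hu|+|h|\rho^{-b-1}|u|^{\alpha+1}.$$
Since $1+|I|/\rho\lesssim\rho$, it follows from \eqref{holder} and \eqref{extu} that
$$\|\chi\,\delta_hF\|_{S'(I)}\lesssim\rho^{-b}|I|^\theta\big(\|\chi\,\delta_hu\|_{S(I)}+|h|\big).$$
We have $\|\delta_hu\|_2\lesssim|h|$ and $\|\delta_hu\|_{H^1}\lesssim1$. The equation for $\chi\,\delta_hu$ thus gives
$$\|\chi\,\delta_hu\|_{S(I)}\lesssim|h|+|I|/\rho+\|\chi\,\delta_hF\|_{S'(I)}\lesssim|h|+\|\chi\,\delta_hF\|_{S'(I)}.$$
These two inequalities prove (ii) when $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We proceed in three steps.

{\bf Step 1.} We show that the weak limit exists. Let $\hat\phi\in C_c^\infty(\R^N\setminus\{0\})$, and let $c$ be the distance from its support to $0$. By non-stationary phase, $|e^{it\Delta}\phi(x)|\leq C_MT^{-M}$ for $t\in[T,2T]$, $|x|\leq cT$ and every $M$. We use \eqref{L1} on $B_{cT}$, and Lemma \ref{ext} (i) with $\rho=cT$ outside this ball. For large $T$ we obtain
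$$\int_T^{2T}|(F(t),e^{it\Delta}\phi)|\,dt\leq C_\phi T^{-\gamma}.$$
So $(e^{-it\Delta}u(t),\phi)$ converges. As $u$ is bounded in $H^1$, the weak limit $u_+$ exists. We put $r(t)=u(t)-e^{it\Delta}u_+$.

{\bf Step 2.} Let $\omega$, $m$ and $E^\pm$ be as in Lemma \ref{prop}. We claim that for $R$ large, $\lambda\geq R^{-\gamma/3}$ and all $t\geq0$,
\begin{equation}\label{enss}
\|m(D/\lambda)r(t)\|_{L^2(E^+)}+\|m(D/\lambda)(u(t)-e^{it\Delta}u_0)\|_{L^2(E^-)}\lesssim\lambda^{-1-\theta}R^{-\gamma}.
\end{equation}
Let $h=\omega/(\lambda|\omega|^2)$. On the support of $m$ the number $\omega\cdot\zeta/|\omega|^2$ is within $1/50$ of $1$. Hence $m(D/\lambda)=\tilde m(D/\lambda)\,\delta_h$, where $\tilde m$ is smooth and has the same support as $m$.

Let $f$ be supported in $E^\pm$, with $\|f\|_2=1$, and put $\psi(s)=e^{i(s-t)\Delta}\tilde m(D/\lambda)^*f$. For the sign $+$ we apply Duhamel's formula on $[t,T]$ and let $T\to\infty$, using Step 1. For the sign $-$ we apply it on $[0,t]$. In this way \eqref{enss} reduces to
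\begin{equation}\label{dual}
\int_{I^\pm}|(\delta_hF(s),\psi(s))|\,ds\lesssim\lambda^{-1-\theta}R^{-\gamma},\qquad I^+=[t,\infty),\quad I^-=[0,t].
\end{equation}
For $k\geq0$ let $R_k=2^kR$ and
$$I_k=\{s\in I^\pm:\ R_k\leq R+\lambda|s-t|<2R_k\},\qquad|I_k|\leq R_k/\lambda.$$
Take $\rho=R_k/2$. Recall that $\lambda\geq R^{-\gamma/3}\geq R^{-2/3}$, $\theta<1$ and $\frac1{2\lambda}\leq|h|\leq\frac2\lambda$. For $R$ large we therefore have
$$\rho^{-b}|I_k|^\theta\lesssim\lambda^{-\theta}R_k^{-\gamma}\leq R^{-2\gamma/3},\qquad|h|\leq\rho/8,\qquad|I_k|\leq4\rho|h|.$$
Lemma \ref{ext} (ii) applies, and $\|\psi\|_{S(\R)}\lesssim1$. So the region $I_k\times\{|x|\geq\rho\}$ contributes at most $C\lambda^{-1-\theta}R_k^{-\gamma}$ to \eqref{dual}.

By Lemma \ref{prop} and \eqref{L1}, the region $I_k\times B_\rho$ contributes at most
$$C\,\frac{R_k}\lambda\,R_k^N\,\lambda^{N-M}R_k^{\frac N2-M}.$$
Since $\lambda\geq R_k^{-2/3}$, this too is at most $C\lambda^{-1-\theta}R_k^{-\gamma}$ when $M$ is large. Summing over $k$ gives \eqref{dual}.

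{\bf Step 3.} Choose $\varphi\in C_c^\infty$, supported in $\{\frac12\leq|\zeta|\leq2\}$, such that $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\zeta/\lambda)=1$ for $\zeta\neq0$. Write $i\zeta\varphi(\zeta)$ as a finite sum of vector valued symbols $m_j$, each of the type in Lemma \ref{prop} for some $\omega_j$. Put
$$\lambda_0=R^{-\gamma/3},\qquad M_j=\sum_{\lambda\in2^{\mathbb Z},\ \lambda\geq\lambda_0}\lambda\,m_j(D/\lambda),\qquad E_j^\pm=E^\pm(\omega_j,R).$$
Each $M_j$ maps $H^1$ into $L^2$, and $\|\nabla r-\sum_jM_jr\|_2\lesssim\lambda_0$. Summing \eqref{enss} over $\lambda$, we get
$$\|M_jr(t)\|_{L^2(E_j^+\cup E_j^-)}\lesssim\lambda_0^{-\theta}R^{-\gamma}+\|e^{it\Delta}M_j(u_0-u_+)\|_{L^2(E_j^-)}.$$
The Fourier transform of $M_j(u_0-u_+)$ vanishes on $\{\xi\cdot\omega_j\leq0\}$. By \eqref{asym}, the last term tends to $0$. Since $E_j^+\cup E_j^-=\{|x|\geq R\}$,
$$\limsup_{t\to\infty}\|\nabla r(t)\|_{L^2(|x|\geq R)}\lesssim\lambda_0+\lambda_0^{-\theta}R^{-\gamma}\lesssim R^{-\gamma/3}.$$
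This proves the theorem for large $R$. For bounded $R$ it follows from the $H^1$ bound.
\end{proof}

\section{Scattering in the energy norm}
We start from the usual localized virial estimate.

\begin{lemma}\label{virial}
Under the hypotheses of Theorem \ref{energy}, for $L\geq1$ and $T>0$,
$$\int_T^{2T}\!\!\int_{B_L}|\nabla u|^2\,dx\,dt\lesssim L+TL^{-2}.$$
\end{lemma}
\begin{proof}
Let $K_n=\min(K,n)$, $f_n(\varrho)=\min(\varrho^{\alpha/2},n)$ and $G_n(\varrho)=\int_0^\varrho f_n$. Let $u_n$ be the solution with initial value $u_0$ for the nonlinearity $K_nf_n(|u|^2)u$, which is Lipschitz on $L^2$. By the conservation laws \cite[Section 3.3]{Cazenave}, $u_n$ is bounded in $H^1$ uniformly in $n$ and $t$. By local compactness and uniqueness, $u_n(t)\rightharpoonup u(t)$ in $H^1$.

Take $A(x)=L(L^2+|x|^2)^{1/2}$, and write $\varrho_n=|u_n|^2$. The virial identity reads
\begin{align*}
\frac d{dt}\,2\im\int\bar u_n\nabla A\cdot\nabla u_n={}&4\re\sum_{j,k}\int\partial_j\partial_kA\,\partial_j\bar u_n\partial_ku_n-\int\varrho_n\Delta^2A\\
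&+2\int K_n\big(\varrho_nf_n(\varrho_n)-G_n(\varrho_n)\big)\Delta A\\
&-2\int G_n(\varrho_n)\nabla A\cdot\nabla K_n.
\end{align*}
The function $A$ is radial and convex, and its Hessian is at least $2^{-3/2}$ on $B_L$. Also $|\nabla A|\leq L$ and $|\Delta^2A|\lesssim L^{-2}$. The last two lines are nonnegative, by $(K_3)$ and the monotonicity of $f_n$. We integrate over $[T,2T]$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
The solution is bounded in $H^1$, so Theorem \ref{local} applies. Put $r(t)=u(t)-e^{it\Delta}u_+$. Lemma \ref{virial} with $L=T^{1/3}$ provides times $t_n\to\infty$ such that $\nabla u(t_n)\to0$ in $L^2_{loc}$. Every weak limit point of $u(t_n)$ is a constant in $L^2$, hence zero. So $u(t_n)\to0$ in $H^1_{loc}$.

By \eqref{asym}, $\nabla e^{it_n\Delta}u_+\to0$ in $L^2_{loc}$ as well. Theorem \ref{local} and $(K_1)$ now give, for every $R\geq1$,
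$$\limsup_{n\to\infty}\Big(\|\nabla r(t_n)\|_2+\int K|u(t_n)|^{\alpha+2}\Big)\lesssim R^{-\gamma/3}+R^{-b}.$$
The left side is therefore zero, and $2E(u_0)=2\lim E(u(t_n))=\|\nabla u_+\|_2^2$.

Since $e^{-it\Delta}r(t)\rightharpoonup0$, we have as $t\to\infty$
$$\|\nabla r(t)\|_2^2=\|\nabla u(t)\|_2^2-\|\nabla u_+\|_2^2+o(1)\leq2E(u_0)-\|\nabla u_+\|_2^2+o(1)=o(1).$$
In the same way $\|r(t)\|_2^2\to\|u_0\|_2^2-\|u_+\|_2^2$, which proves the last assertion.
\end{proof}

\section{Scattering criteria}
We use the operator
$$J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t}.$$
Our first criterion states that no mass is lost if the potential energy is integrable in time.

\begin{proposition}\label{mass}
Under the hypotheses of Theorem \ref{energy}, assume that
$$\int_0^\infty\!\!\int|x|^{-b}|u|^{\alpha+2}\,dx\,dt<\infty.$$
Then $u$ scatters in $H^1$.
\end{proposition}
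\begin{proof}
Let $\phi\in C_c^\infty$ be radial, with $0\leq\phi\leq1$ and $\phi(0)=1$. The operators $S_R=\phi(x/R)\phi(D/R)$ are compact contractions of $L^2$, and they tend strongly to the identity. For $z(t)=e^{-it\Delta}u(t)$ and $t>0$,
$$\frac d{dt}\|S_Rz\|_2^2=2\im(F,Q_Ru),$$
where
$$Q_R=\phi(D/R)\,e^{i|x|^2/4t}\,\phi^2(2tD/R)\,e^{-i|x|^2/4t}\,\phi(D/R).$$
Each Fourier multiplier here is pointwise dominated by $C\mathcal M$, uniformly in $R$ and $t$. So $Q_R$ is uniformly bounded on $L^{\alpha+2}(|x|^{-b}dx)$. By H\"older's inequality, for $t\geq T$,
$$\|S_Rz(t)\|_2^2\geq\|S_Rz(T)\|_2^2-C\int_T^\infty\!\!\int|x|^{-b}|u|^{\alpha+2}.$$
As $t\to\infty$ the left side tends to $\|S_Ru_+\|_2^2\leq\|u_+\|_2^2$. Letting $R\to\infty$ and then $T\to\infty$, we find $\|u_+\|_2\geq\|u_0\|_2$. The opposite inequality follows from the weak convergence, and Theorem \ref{energy} concludes.
\end{proof}

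\begin{proof}[Proof of Theorem \ref{criterion}]
Put
$$\sigma=b+\frac{N\alpha}2\in(1,2),\qquad V=K|u|^\alpha,\qquad w=u-v.$$
We may assume $0<\varepsilon\leq\sigma-1$. The proof has four steps.

{\bf Step 1.} We record the regularity needed for the computations. Define $p_1,p_2,p_3$ by
$$\frac1{p_1}=\frac12-\frac\sigma{2N},\qquad\frac1{p_2}=\frac12-\frac{\sigma-1}N,\qquad\frac1{p_3}=\frac12-\frac\sigma N.$$
The pairs $(\frac4\sigma,p_1)$ and $(\frac2{\sigma-1},p_2)$ are admissible, with time exponents larger than $2$. Since $N\geq4$, we have $p_1,p_2<N$. H\"older's inequality and the conservation of mass give
\begin{gather}
\|Vg\|_{L^{p_1',2}}\lesssim\|g\|_{L^{p_1,2}},\qquad\|Vg\|_2\lesssim\big\||x|^{-b}g\big\|_\ell,\label{H1}\\
\big\||x|^{1-b}g\big\|_\ell\lesssim\|g\|_{L^{p_2,\ell}},\qquad\big\||x|^{-b}g\big\|_\ell\lesssim\|g\|_{L^{p_3,\ell}}.\label{H2}
\end{gather}
By $(K_2)$ and $(K_4)$ we have $|\nabla K|\lesssim K/|x|$, so $|\nabla F|\lesssim V(|\nabla u|+|u|/|x|)$. Proposition \ref{cauchy}, \eqref{sob}, \eqref{H1} and \eqref{H2} show that, on bounded time intervals,
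\begin{equation}\label{reg}
xF\in L^\infty L^2,\qquad F\in L^2L^2,\qquad\nabla F\in L^{4/\sigma}L^{p_1',2}.
\end{equation}
Now $Jw(t)=-i\int_0^te^{i(t-s)\Delta}JF(s)\,ds$. By Proposition \ref{strichartz}, $Jw$ is continuous in $L^2$ and lies in $L^{4/\sigma}_{loc}L^{p_1,2}$. Expanding the square of this integral, as in \cite{Ozawa}, we get
\begin{equation}\label{Jw}
\frac d{dt}\|Jw\|_2^2=2\im(JF,Jw).
\end{equation}

{\bf Step 2.} We split the potential according to its size. Fix a smooth convex function $\Gamma$ on $[0,\infty)$ with $\Gamma=0$ on $[0,1]$ and $\Gamma'=1$ on $[2,\infty)$. Then
\begin{equation}\label{Gamma}
0\leq\Gamma(s)\leq s\Gamma'(s),\qquad0\leq s(1-\Gamma'(s))\leq s-\Gamma(s)\leq\min(s,2).
\end{equation}
For $t\geq1$ and $\varrho\geq0$ put $\tau=t^{-1-\varepsilon}$ and
$$W(t,x,\varrho)=\tau\,\Gamma\big(K(x)\varrho^{\alpha/2}/\tau\big),\qquad\Phi(t,x,\varrho)=\int_0^\varrho W(t,x,\varrho')\,d\varrho'.$$
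Let $V_1=W(t,x,|u|^2)$ and $V_2=V-V_1$. We define
$$\mathcal P(t)=\int\Phi(t,x,|u|^2)\,dx,\qquad\mathcal E(t)=\|Jw(t)\|_2^2+4t^2\mathcal P(t).$$
For a function $g$ write $Z_g=|Jg|+t|g|/|x|$. We have $J(V_ku)=V_kJu+2it\,u\nabla V_k$ and $2t\,|\nabla|u||\leq|Ju|$. By \eqref{Gamma} it follows that
\begin{equation}\label{point}
|J(V_1u)|\lesssim\one_{V\geq\tau}\,VZ_u,\qquad|J(V_2u)|\lesssim\min(V,\tau)Z_u.
\end{equation}
The functions $\one_{V\geq\tau}VZ_u^2$ and $V|Jw|^2$ are integrable on $[1,T]\times\R^N$ for every $T$. This follows from Step 1 and the inequality $\one_{V\geq\tau}V|x|^2|u|^2\leq\tau^{-1}|xF|^2$. So the pairings below converge absolutely.

{\bf Step 3.} We prove the truncated pseudo-conformal law
\begin{equation}\label{law}
\mathcal E'\leq4(2-\sigma)t\mathcal P-2\im(J(V_1u),Jv)+2\im(J(V_2u),Jw).
\end{equation}
In this step $\partial_t\Phi$ and $\nabla_x\Phi$ are partial derivatives, evaluated at $\varrho=|u|^2$. Let $j=2\im(\bar u\nabla u)$. The function $\mathcal P$ is absolutely continuous and
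\begin{equation}\label{P}
\mathcal P'=\int\partial_t\Phi+\int j\cdot\nabla V_1.
\end{equation}
To see this, replace $u$ by $u_\kappa=\eta_\kappa*u$, where $\eta_\kappa$ is a radial mollifier. Then \eqref{P} holds with the additional term
$$2\im\int W(t,x,|u_\kappa|^2)\,\bar u_\kappa\,(\eta_\kappa*F).$$
The functions $u_\kappa$, $\nabla u_\kappa$ and $\eta_\kappa*F$ are dominated by the maximal functions of $u$, $\nabla u$ and $F$. The estimates of Step 1 thus allow us to let $\kappa\to0$ by dominated convergence. The additional term disappears, because $V_1\bar uF$ is real.

Since $\re(\bar uJu)=x|u|^2-tj$,
$$2\im(J(V_1u),Ju)=4t\int|u|^2x\cdot\nabla V_1-4t^2\int j\cdot\nabla V_1.$$
Moreover $|u|^2\nabla V_1=\nabla(|u|^2V_1-\Phi)+\nabla_x\Phi$. We integrate by parts, which is legitimate because $xF\in L^2$, and we add \eqref{P}. This gives
\begin{equation}\label{Psi}
2\im(J(V_1u),Ju)+4t^2\mathcal P'=4t\int\Psi(t,x,|u|^2)\,dx,
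\end{equation}
where $\Psi=t\partial_t\Phi+x\cdot\nabla_x\Phi-N(\varrho\,\partial_\varrho\Phi-\Phi)$.

With $s=K\varrho^{\alpha/2}/\tau$, conditions $(K_4)$ and \eqref{Gamma} yield
\begin{align*}
\partial_\varrho\Psi&=t\partial_tW+x\cdot\nabla_xW-N\varrho\,\partial_\varrho W\\
&\leq-\tau\big[(1+\varepsilon)\Gamma(s)+(\sigma-1-\varepsilon)s\Gamma'(s)\big]\leq-\sigma W.
\end{align*}
As $\Psi$ vanishes at $\varrho=0$, we obtain $\Psi\leq-\sigma\Phi$. In \eqref{Jw} we now write $F=V_1u+V_2u$, and $Jw=Ju-Jv$ in the term containing $V_1$. Combining the result with \eqref{Psi} gives \eqref{law}.

{\bf Step 4.} We estimate the last two terms of \eqref{law}. Hardy's inequality, applied to $e^{-i|x|^2/4t}w$, gives $\|Z_w\|_2\lesssim\|Jw\|_2$. By \eqref{H1} we have $\|VJv\|_2\lesssim Y$. Next, since $b\geq1$ and $\tau\leq1$,
$$\big\|\min(V,\tau)\,v/|x|\big\|_2\leq\big\||x|^{-b}v\big\|_{L^2(B_1)}+\|Vv\|_2\lesssim\big\||x|^{-b}v\big\|_\ell.$$
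Hence $\|\min(V,\tau)Z_v\|_2\lesssim Y$, and in particular $\|\one_{V\geq\tau}Z_v\|_2\lesssim Y/\tau$. Using \eqref{point} and $Z_u\leq Z_w+Z_v$, we deduce
\begin{align*}
|(J(V_1u),Jv)|&\lesssim Y\big(\|Jw\|_2+Y/\tau\big),\\
|(J(V_2u),Jw)|&\lesssim\big(\tau\|Jw\|_2+Y\big)\|Jw\|_2.
\end{align*}
Inserting these bounds in \eqref{law}, we get
$$\Big(\frac{\mathcal E}t\Big)'+4(\sigma-1)\mathcal P+\frac{\|Jw\|_2^2}{t^2}\leq C\Big(t^{-\varepsilon}\frac{\|Jw\|_2^2}{t^2}+Y\frac{\|Jw\|_2}t+t^\varepsilon Y^2\Big).$$
For large $t$, Young's inequality reduces this to
$$(\mathcal E/t)'+4(\sigma-1)\mathcal P\leq Ct^\varepsilon Y^2.$$
Since $\mathcal E\geq0$ and $\sigma>1$, the hypothesis implies $\int_1^\infty\mathcal P\,dt<\infty$.

Finally $W\geq K\varrho^{\alpha/2}-2\tau$ by \eqref{Gamma}. Therefore
$$\frac2{\alpha+2}\int K|u|^{\alpha+2}\,dx\leq\mathcal P+2t^{-1-\varepsilon}\|u_0\|_2^2,$$
and the right side is integrable on $[1,\infty)$. We have $K\gtrsim|x|^{-b}$, and \eqref{range1} holds because $b\geq1$. Proposition \ref{mass} completes the proof.
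\end{proof}

\section{Scattering for oscillating and decaying data}
\begin{proof}[Proof of Theorem \ref{boost}]
By \eqref{range2} we may fix $0<\varepsilon<2b+\frac{N\alpha}2-3$. Let $\ell=\frac2{1-\alpha}$ and $v(t)=e^{it\Delta}u_0$. Note that $b\ell<4$, because $2b<4-N\alpha\leq4(1-\alpha)$.

The free evolution of $e^{i\xi\cdot x}u_0$ is $e^{i\xi\cdot x-it|\xi|^2}v(t,x-2t\xi)$. For this initial value, the function $Y$ of Theorem \ref{criterion} is at most $C(1+|\xi|)Y_\xi$, where
$$Y_\xi(t)=\big\||x+2t\xi|^{1-b}v(t)\big\|_\ell+t\big\||x+2t\xi|^{-b}(|v(t)|+|\nabla v(t)|)\big\|_\ell.$$
It is thus enough to bound the dimension of the Borel set
$$\mathcal N=\Big\{\xi\in\R^N:\ \int_1^\infty t^\varepsilon Y_\xi(t)^2dt=\infty\Big\}.$$
Suppose that $\dim_H\mathcal N>d>b\ell$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, there is a probability measure $\nu$, with compact support in $\mathcal N$, which gives mass at most $C\rho^d$ to every ball of radius $\rho$. Consequently
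$$\sup_{x\in\R^N}\int|x+2t\xi|^{-\beta}d\nu(\xi)\lesssim t^{-\beta},\qquad0\leq\beta\leq b\ell.$$
By Jensen's inequality and Fubini's theorem,
$$\int Y_\xi(t)^2d\nu(\xi)\leq\Big(\int Y_\xi(t)^\ell d\nu(\xi)\Big)^{2/\ell}\lesssim t^{2-2b}\|v(t)\|_{W^{1,\ell}}^2.$$
The pair $(\frac4{N\alpha},\ell)$ is admissible, since $N\alpha<2$. Proposition \ref{strichartz} and H\"older's inequality in time give
$$\int_T^{2T}\!\!\int t^\varepsilon Y_\xi(t)^2\,d\nu(\xi)\,dt\lesssim T^{\varepsilon+3-2b-\frac{N\alpha}2}\|u_0\|_{H^1}^2.$$
The exponent is negative, so these bounds are summable over dyadic $T\geq1$. Hence $\nu(\mathcal N)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lq}]
We keep the notation of Section 5. The hypotheses say that $\sigma>3/2$ and $q=p_3'$, and we have $q<p_2'<2$. By \eqref{H2} and \eqref{disp},
$$Y(t)\lesssim t^{1-\sigma}\big(\|u_0\|_{p_2'}+\|u_0\|_{W^{1,q}}\big).$$
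Theorem \ref{criterion} applies with any $0<\varepsilon<2\sigma-3$.

It remains to check the comparison with $\alpha_0(b)$ made in the introduction. At $\alpha=\frac{3-2b}N$ the polynomial defining $\alpha_0(b)$ takes the value $\alpha-1<0$. Hence $\frac{3-2b}N<\alpha_0(b)$.
\end{proof}

\end{document}
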